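\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{letterthm}{Theorem}
\renewcommand{\theletterthm}{\Alph{letterthm}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tr}{Tr}

\title{The $\G$-theory of modular invariant rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Grothendieck group of finitely generated modules over a ring of invariants $k[V]^G$ is the direct sum of $\Z$ and a finite group, for every finite group $G$ and every field $k$. This was known when $|G|$ is invertible in $k$. We give explicit generators, indexed by the $p$-subgroups of $G$ and the simple modules of their Weyl groups. We also prove Bass's finite generation conjecture, in every degree, for all rings of polynomial invariants of finite groups over finite fields, and for all rings of multiplicative invariants of finite groups over the integers.
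\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In this paper we prove finiteness theorems for the $\G$-theory of rings of invariants, with no restriction on the characteristic. For a Noetherian ring $R$, the groups $\G_n(R)$ are the $K$-groups of the abelian category of finitely generated $R$-modules. Bass's conjecture, in its form for $\G$-theory, predicts that they are finitely generated whenever $R$ is a finitely generated commutative ring \cite{Bass,Kahn}. It is open in general, even for $n=0$. Over an infinite field $\G_0$ is often enormous, and one wants to know which singularities keep it small.

Let $G$ be a finite group, $V$ a finite dimensional representation of $G$ over a field $k$, and $R=k[V]^G$. Suppose first that $|G|$ is invertible in $k$. Taking invariants is then exact, so $\G_0(R)$ is a quotient of the representation ring of $G$. Auslander and Reiten \cite{AR} used this method to compute the Grothendieck groups of isolated quotient singularities, and Herzog, Marcos and Waldi \cite{HMW} treated abelian groups. Brown and Lorenz \cite{BL} proved that $\G_0(R)$ is the direct sum of $\Z$ and a finite group, for every $G$ of invertible order. See \cite{PS} for more recent work in characteristic zero.

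In the \emph{modular} case, where the characteristic divides $|G|$, taking invariants is not exact and this method breaks down. The ring $R$ is usually not even Cohen--Macaulay. As far as we are aware, it has remained unknown whether $\G_0(R)$ is finitely generated. Our first result settles this. We write $W_G(H)=N_G(H)/H$ for the Weyl group of a subgroup $H$.

\begin{letterthm}\label{thmA}
Let $V$ be a finite dimensional representation of a finite group $G$ over any field $k$. Then
\[
\G_0(k[V]^G)\cong \Z\oplus F,
\]
where $F$ is a finite group whose order divides a power of $|G|$.

If $k$ has characteristic $p>0$, then $\G_0(k[V]^G)$ is generated by the classes of the modules
\[
(A_P\otimes_k M)^{W_G(P)},\qquad A_P=\operatorname{im}\bigl(k[V]^P\to k[V^P]\bigr).
\]
Here $P$ runs over the conjugacy classes of $p$-subgroups of $G$, and $M$ runs over the simple $kW_G(P)$-modules.
\end{letterthm}

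The pairs $(P,M)$ also index the simple cohomological Mackey functors for $G$ \cite{TW}. Their number does not depend on $V$. The Grothendieck group of the singularity category $D^b(R)/\mathrm{Perf}(R)$ is a quotient of $F$, so it is always finite.

Our second result is Bass's conjecture for these rings.

\begin{letterthm}\label{thmB}
Let $k$ be a finite field. For every $G$, $V$ and $n\geq0$, the group $\G_n(k[V]^G)$ is finitely generated. For $n\geq1$ it is finite, and it becomes isomorphic to $K_n(k)$ after inverting $|G|$.
\end{letterthm}

A $G$-lattice $L$, that is, a free abelian group of finite rank with a $G$-action, gives an action of $G$ on the Laurent polynomial ring $\Lambda[L]$. The ring $\Lambda[L]^G$ is the ring of \emph{multiplicative invariants} \cite{Lorenz}. For these rings we can work over the integers, where every prime dividing $|G|$ is modular.

\begin{letterthm}\label{thmC}
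Let $G$ be a finite group and $L$ a $G$-lattice.
\begin{enumerate}
\item If $\Lambda$ is $\Z$ or a finite field, then $\G_n(\Lambda[L]^G)$ is finitely generated for every $n\geq0$.
\item If $\Lambda$ is $\Z$ or any field, then $\G_0(\Lambda[L]^G)$ is the direct sum of $\Z$ and a finite group whose order divides a power of $|G|$.
\end{enumerate}
\end{letterthm}

We do not treat the completions $k[[V]]^G$, or polynomial invariants over $\Z$. Remark~\ref{rem:limits} explains where the argument stops for these rings.

\medskip
\noindent\textbf{Methods.}
We filter the quotient $X/G$ by isotropy and apply Quillen's localization theorem. The stratum belonging to a subgroup $H$ is a free quotient by $W_G(H)$, but in the modular case it is not a quotient of an open subset of the fixed locus $X^H$. One has to replace $X^H$ by its image in $X/H$, which differs from it by a purely inseparable map. Such a map may change $p$-primary torsion, so we need to identify the image.

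For a representation, translation by a fixed vector commutes with the action of $H$. The image of $V^H$ is therefore homogeneous, and this forces it to be an affine space. Its equivariant $\G$-theory is then the $\G$-theory of a group algebra. For a torus, the image is a diagonalizable group, and we are led to the $\G$-theory of virtually abelian groups.

Chan and Wisdom \cite{CW} filter the modules over a Green functor for a cyclic $p$-group by isotropy, and express the layers through twisted group rings of quotients by transfers. In Section~\ref{sec:generators} we apply the same technique, for an arbitrary finite group, to the transfers among the rings $k[V]^H$. Quotients of invariant rings by transfer ideals were studied by Feshbach \cite{Feshbach} and Fleischmann \cite{Fleischmann}. Translations by fixed vectors were used by Totaro \cite{Totaro} to show that such quotients are Cohen--Macaulay. Our treatment of virtually abelian groups rests on Moody's induction theorem \cite{Moody}, and on the device, familiar from proofs of that theorem, of passing to graded modules over a polynomial ring.

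\medskip
\noindent\textbf{Organization.}
Section~\ref{sec:review} collects the facts that we need about equivariant $\G$-theory and quotients. Section~\ref{sec:isotropy} constructs the isotropy filtration and proves a general finiteness criterion. In Section~\ref{sec:linear} we apply it to polynomial invariants, proving Theorem~\ref{thmB} and the first part of Theorem~\ref{thmA}. The generators are found in Section~\ref{sec:generators}. Theorem~\ref{thmC} is proved in Section~\ref{sec:mult}.

\section{Review of equivariant $\G$-theory}\label{sec:review}

Throughout, $\Lambda$ is a field or a ring $\Z[1/N]$ with $N\geq 1$. All schemes are separated and of finite type over $\Lambda$, and all actions are over $\Lambda$.

\subsection{Basic properties}
We use group schemes of the form $\mathcal G=D\rtimes W$, where $W$ is a finite group and $D$ is diagonalizable. Except in Section~\ref{sec:mult}, the group $D$ is trivial. If $\mathcal G$ acts on $X$, we write $\G_n^{\mathcal G}(X)$ for the $K$-groups of the category of equivariant coherent sheaves. Thus $\G^W_n(\Spec A)=\G_n(A\rtimes W)$, where $A\rtimes W$ is the twisted group ring.

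The following properties are due to Quillen \cite{Quillen} and Thomason \cite{Thomason}.
\begin{enumerate}
\item[(G1)] If $Z\subset X$ is a stable closed subscheme, there is a long exact sequence
\[
\cdots\to\G^{\mathcal G}_n(Z)\to\G^{\mathcal G}_n(X)\to\G^{\mathcal G}_n(X\setminus Z)\to\G^{\mathcal G}_{n-1}(Z)\to\cdots
\]
ending with a surjection $\G_0^{\mathcal G}(X)\to\G_0^{\mathcal G}(X\setminus Z)$. The groups $\G_n^{\mathcal G}(Z)$ do not depend on the stable scheme structure of $Z$.
\item[(G2)] Pullback to an equivariant vector bundle is an isomorphism on $\G_n^{\mathcal G}$.
\item[(G3)] Equivariant sheaves descend along torsors. In particular, $\G_n^W(X)\cong\G_n(Y)$ if $X\to Y$ is a $W$-torsor.
\end{enumerate}
All of these maps commute with tensoring by representations of $\mathcal G$ on finitely generated projective $\Lambda$-modules.

We also need homotopy invariance for actions which preserve a grading but need not be linear.

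\begin{lemma}\label{lem:graded}
Let $A$ be a polynomial ring over a field $k$ on finitely many generators of positive degree. Let a finite group $W$ act on $A$ by graded $k$-algebra automorphisms. Then $M\mapsto A\otimes_kM$ induces isomorphisms $\G_n(kW)\cong\G_n(A\rtimes W)$.
\end{lemma}

\begin{proof}
By \cite[\S6, Theorem 7]{Quillen}, the inclusion $B_0\subset B$ is an isomorphism on $\G$-theory if $B$ is a nonnegatively graded Noetherian ring, and each of $B$ and $B_0$ has finite Tor dimension as a right module over the other. Take $B=A\rtimes W$, which is free over $B_0=kW$. Since $B$ is free over $A$, the Koszul resolution of $k$ over $A$ induces a finite projective resolution of $B_0\cong k\otimes_AB$ over $B$.
\end{proof}

Finally, we recall two finiteness results for group rings.
\begin{enumerate}
\item[(G4)] Let $W$ be finite. Then $\G_0(\Lambda W)$ is finitely generated. If $\Lambda$ is a finite field or $\Z[1/N]$, then $\G_n(\Lambda W)$ is finitely generated for all $n$.
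\item[(G5)] If $\Gamma$ is polycyclic-by-finite, then $\G_0(\Lambda\Gamma)$ is generated by modules induced from finite subgroups \cite{Moody}. There are finitely many conjugacy classes of these subgroups, so $\G_0(\Lambda\Gamma)$ is finitely generated.
\end{enumerate}
For fields, (G4) follows from d\'evissage and Quillen's computation for finite fields \cite{QuillenF}. For $\Z$ it is a theorem of Kuku \cite{Kuku}, and the case of $\Z[1/N]$ follows by localization.

\subsection{Stratifications}
Let $\mathcal G=D\rtimes W$ act on $X$. By a \emph{stratification} we mean a partition of $X$ into $D$-stable locally closed subschemes $X_\alpha$, indexed by a finite poset with a $W$-action. We require that $wX_\alpha=X_{w\alpha}$, and that each $X_{\geq\alpha}=\bigcup_{\beta\geq\alpha}X_\beta$ underlies a closed subscheme stable under $D\rtimes W_\alpha$. Here $W_\alpha$ is the stabilizer of $\alpha$. Strata may be empty.

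\begin{lemma}\label{lem:strata}
Fix $n\geq0$ and a Serre class $\cC$ of abelian groups.
\begin{enumerate}
\item If $\G_i^{D\rtimes W_\alpha}(X_\alpha)\in\cC$ for all $\alpha$ and all $i\leq n$, then $\G_i^{\mathcal G}(X)\in\cC$ for $i\leq n$.
\item If $\G_i^{D\rtimes W'}(X_{\geq\alpha})\in\cC$ for all $\alpha$, all $W'\leq W_\alpha$ and all $i\leq n$, then the same is true with $X_\alpha$ in place of $X_{\geq\alpha}$.
\end{enumerate}
The same holds for a Serre class of modules over a subring of the representation ring of $\mathcal G$.
\end{lemma}

\begin{proof}
For (1), choose $\alpha$ maximal. The distinct translates of $X_\alpha$ are closed and disjoint, and the $\mathcal G$-equivariant $\G$-theory of their union is $\G_*^{D\rtimes W_\alpha}(X_\alpha)$. Remove this union, apply (G1), and induct on the number of strata.

For (2), use descending induction on $\alpha$. By (1) and the inductive hypothesis, the groups $\G_i^{D\rtimes W'}(X_{\geq\alpha}\setminus X_\alpha)$ lie in $\cC$ for $i\leq n$. Now apply (G1).
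\end{proof}

\subsection{Quotients}
Let a finite group $G$ act on $X=\Spec S$, and put $X/G=\Spec S^G$. The \emph{inertia group} $G_x$ of a point $x$ consists of the elements which fix $x$ and act trivially on its residue field $\kappa(x)$. We write $X^H$ for the closed subscheme of fixed points of $H$, so that $x\in X^H$ exactly when $H\leq G_x$. We use the following standard facts \cite[Expos\'e V, \S\S1--2]{SGA1}.
\begin{enumerate}
\item[(Q1)] The map $X\to X/G$ is finite, and its geometric fibers are the $G$-orbits. If $x$ lies over $y$, then $\kappa(x)/\kappa(y)$ is normal, and the stabilizer of $x$ surjects onto its automorphism group.
\item[(Q2)] If $G_x\leq H$, then $X/H\to X/G$ is \'etale at the image of $x$.
\end{enumerate}

\section{The isotropy filtration}\label{sec:isotropy}

In this section a finite group $G$ acts on an affine scheme $X=\Spec S$.

\subsection{A finiteness criterion}
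For subgroups $H\leq K\leq G$, let
\[
Z_{H,K}\subset X/H
\]
be the image of $X^K$, with its reduced closed subscheme structure. By (Q1), the finite map $X^K\to Z_{H,K}$ is bijective on geometric points. If $H\leq N\leq N_G(H)\cap N_G(K)$, then $N/H$ acts on $Z_{H,K}$.

Let $X_K\subset X^K$ be the open subset of points with inertia group exactly $K$. Let $Z^\circ_{H,K}\subset Z_{H,K}$ be its image, which is open. Let $Y_H\subset X/G$ be the image of $X_H$, with its reduced structure. The subschemes $Y_H$ stratify $X/G$, indexed by the conjugacy classes of subgroups.

\begin{lemma}\label{lem:torsor}
The map $Z^\circ_{H,H}\to Y_H$ is a $W_G(H)$-torsor.
\end{lemma}

\begin{proof}
The preimage of $Y_H$ in $X$ is the disjoint union of the sets $X_{H'}$, for $H'$ conjugate to $H$. Each of them is closed in this union. Both $X_H$ and the union of the others are $H$-stable. Hence $Z^\circ_{H,H}$ is open and closed in the preimage of $Y_H$ in $X/H$.

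By (Q2), the scheme-theoretic preimage is \'etale over $Y_H$ along $Z^\circ_{H,H}$, and so it is reduced there. Thus $Z^\circ_{H,H}\to Y_H$ is finite \'etale. Each geometric fiber is the intersection of a $G$-orbit with $X_H$, and $W_G(H)$ acts simply transitively on this intersection.
\end{proof}

\begin{theorem}\label{thm:criterion}
Fix $n\geq0$. Suppose that $\G_i^{N/H}(Z_{H,K})$ is finitely generated for all $i\leq n$, all $H\leq K\leq G$, and all $H\leq N\leq N_G(H)\cap N_G(K)$. Then $\G_i(X/G)$ is finitely generated for $i\leq n$.
\end{theorem}

\begin{proof}
Fix $H$. The subschemes $Z^\circ_{H,K}$, for $K\geq H$, form a $W_G(H)$-equivariant stratification of $Z_{H,H}$. The union of the strata with index at least $K$ is $Z_{H,K}$. By Lemma~\ref{lem:strata}(2), the groups $\G_i^{W_G(H)}(Z^\circ_{H,H})$ are finitely generated for $i\leq n$. They are the groups $\G_i(Y_H)$, by Lemma~\ref{lem:torsor} and (G3). Now apply Lemma~\ref{lem:strata}(1) to the stratification of $X/G$ by the $Y_H$.
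\end{proof}

\subsection{Inverting the group order}
The next proposition is a standard transfer argument. We include it because of the inseparable residue extensions. The subscript $G$ denotes coinvariants.

\begin{proposition}\label{prop:invert}
Restriction of scalars induces isomorphisms
\[
\bigl(\G_n(S)[1/|G|]\bigr)_G\cong\G_n(S^G)[1/|G|].
\]
\end{proposition}

\begin{proof}
Filter coherent sheaves by the dimension of their support. This gives Quillen's spectral sequence, whose first page is the sum of the $K$-groups of the residue fields \cite[\S7.5]{Quillen}. It is $G$-equivariant and is compatible with pushforward along the finite map $X\to X/G$. Taking coinvariants is exact once $|G|$ is inverted. By (Q1), it therefore suffices to show the following. If $x$ lies over $y$ and $\Delta=\operatorname{Aut}(\kappa(x)/\kappa(y))$, then the transfer
\[
K_n(\kappa(x))_\Delta\to K_n(\kappa(y))
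\]
becomes an isomorphism after inverting $|G|$.

Put $E=\kappa(x)^\Delta$. For the Galois extension $\kappa(x)/E$, the two composites of transfer and extension of scalars are $|\Delta|$ and $\sum_{\delta\in\Delta}\delta$. The order of $\Delta$ divides $|G|$. For the purely inseparable extension $E/\kappa(y)$, both composites are multiplication by the degree, which is a power of the characteristic.

It remains to check that $E=\kappa(y)$ if $|G|$ is invertible in $\kappa(x)$. For $s\in S$, the element $\sum_{g\in G_x}gs$ takes the value $|G_x|\,s(x)$ at $x$. So $x$ has the same residue field as its image in $X/G_x$. This field is separable over $\kappa(y)$ by (Q2).
\end{proof}

\section{Polynomial invariants}\label{sec:linear}

Let $V$ be a finite dimensional representation of $G$ over a field $k$, regarded as the affine space $\Spec k[V]$. Each fixed locus $V^K$ is a linear subspace. Hence $Z_{H,K}=\Spec A_{H,K}$, where
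\[
A_{H,K}=\operatorname{im}\bigl(k[V]^H\to k[V^K]\bigr).
\]

\begin{example}
Let $G$ be cyclic of order $p=\operatorname{char}k$, acting on $k[V]=k[y,z]$ by $y\mapsto y$ and $z\mapsto z+y$. Then $k[V]^G=k[y,z^p-y^{p-1}z]$, and $V^G$ is the line $y=0$. Thus $A_{G,G}=k[z^p]$ is a proper subring of $k[V^G]=k[z]$.
\end{example}

Arbitrary graded subrings of a polynomial ring can be very singular, even if they contain all $p$-th powers. This does not happen for the subrings $A_{H,K}$.

\begin{proposition}\label{prop:polynomial}
For all $H\leq K\leq G$, the ring $A_{H,K}$ is a polynomial ring over $k$ on finitely many homogeneous generators of positive degree.
\end{proposition}

\begin{proof}
The algebra $A=A_{H,K}$ is finitely generated and graded, with $A_0=k$. It is therefore enough to show that $A$ is regular. Invariants and images commute with extension of the ground field, and regularity descends along such extensions. So we may assume that $k$ is algebraically closed.

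Let $u\in V^K$. Since $H$ fixes $u$, translation by $u$ commutes with the action of $H$ on $V$. It therefore preserves $k[V]^H$. It also preserves the subspace $V^K$, and so it restricts to an automorphism of $A$. In this way the additive group $V^K(k)$ acts on $\Spec A$, and the surjection $V^K\to\Spec A$ is equivariant. Consequently the action is transitive on the closed points of $\Spec A$.

As $A$ is a finitely generated domain over $k$, some closed point is regular. Hence all of them are.
\end{proof}

\begin{theorem}\label{thm:linear}
The group $\G_0(k[V]^G)$ is finitely generated. If $k$ is finite, then so is $\G_n(k[V]^G)$ for every $n$. For any $k$ and $n$ there is an isomorphism
\[
\G_n(k[V]^G)[1/|G|]\cong K_n(k)[1/|G|].
\]
\end{theorem}

\begin{proof}
Let $H\leq K$ and $H\leq N\leq N_G(H)\cap N_G(K)$. The group $N/H$ acts on $A_{H,K}$ by graded automorphisms. Proposition~\ref{prop:polynomial} and Lemma~\ref{lem:graded} give
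\[
\G_i^{N/H}(Z_{H,K})\cong\G_i(k[N/H]).
\]
The first two claims now follow from (G4) and Theorem~\ref{thm:criterion}.

Extension of scalars is an isomorphism $K_n(k)\cong\G_n(k[V])$, so $G$ acts trivially on the latter group. The last claim follows from Proposition~\ref{prop:invert}.
\end{proof}

Theorem~\ref{thmB} follows, since $K_n(k)$ is finite for $k$ finite and $n\geq1$. For any $k$, the rank homomorphism splits off a summand $\Z$ of $\G_0(k[V]^G)$. Its kernel $F$ is finitely generated and satisfies $F[1/|G|]=0$. This proves the first part of Theorem~\ref{thmA}.

\begin{remark}\label{rem:limits}
Lemma~\ref{lem:graded} uses a grading, which is not available for $k[[V]]^G$. For a representation over $\Z$, a vector fixed modulo $p$ need not lift to a fixed vector, and the proof of Proposition~\ref{prop:polynomial} fails. So does its conclusion. Let a group $G$ of order two act on $\Z[y,z]$ by negating both variables. The fixed locus in characteristic two is the whole plane, and the image of the invariants in its coordinate ring is the singular ring $\F_2[y^2,yz,z^2]$.
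\end{remark}

\section{Generators from $p$-subgroups}\label{sec:generators}

We keep the notation of Section~\ref{sec:linear}, and assume that $k$ has characteristic $p>0$. In degree zero we can use a coarser filtration, which involves only $p$-subgroups. Put $R=k[V]^G$.

Fix a $p$-subgroup $P$, and write $W=W_G(P)$ and $A=A_P=A_{P,P}$. Let $B$ be the image of $R$ in $k[V^P]$, so that $B\subset A^W$. The closed subscheme $C_P=\Spec B$ of $\Spec R$ is the image of $V^P$. Let
\[
I=\Tr(A)\subset A^W,\qquad \Tr(a)=\sum_{w\in W}wa.
\]
This is an ideal of $A^W$. The first part of the following lemma is the usual compatibility of transfers with the Brauer morphism.

\begin{lemma}\label{lem:brauer}
The ideal $I$ is contained in $B$. Its zero locus in $C_P$ is contained in the union of the $C_Q$, taken over the $p$-subgroups $Q$ which properly contain $P$.
\end{lemma}

\begin{proof}
For $s\in k[V]^P$, the element $\sum_{gP\in G/P}gs$ lies in $R$. Cosets in the same $P$-orbit give terms with the same restriction to $V^P$. Orbits with more than one element have size divisible by $p$, so they contribute zero. The fixed cosets are the elements of $W$. The restriction of the sum to $V^P$ is therefore $\Tr(s|_{V^P})$. This shows that $I\subset B$.

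Now let $x\in V^P$ lie over the zero locus of $I$, and let $z$ be its image in $\Spec A$. Modulo $z$, the map $\Tr\colon A\to\kappa(z)$ is $|W_z|$ times a nonempty sum of distinct ring homomorphisms. It is zero, so $p$ divides $|W_z|$ by the linear independence of characters. Choose $Q$ such that $Q/P$ is a subgroup of order $p$ in $W_z$. The map $V^P\to\Spec A$ is $W$-equivariant and injective on geometric points, so $x\in V^Q$.
\end{proof}

\begin{proposition}\label{prop:generators}
Let $U\subset C_P$ be the complement of the zero locus of $I$. Then $\G_0(U)$ is generated by the restrictions to $U$ of the $B$-modules $(A\otimes_kM)^W$, where $M$ is a simple $kW$-module.
\end{proposition}

\begin{proof}
Since $I$ is an ideal of both $B$ and $A^W$, we have $B_f=(A^W)_f$ for every $f\in I$. So $U$ is also an open subscheme of $\Spec A^W$. Let $\widetilde U$ be its preimage in $\Spec A$.

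For $f=\Tr(a)$, the element $a/f\in A_f$ has trace $1$. Thus taking $W$-invariants is exact on $A_f\rtimes W$-modules. The open sets defined by these elements $f$ cover $U$. Hence taking invariants is an exact functor from $W$-equivariant coherent sheaves on $\widetilde U$ to coherent sheaves on $U$. By exactness, it sends the pullback of a coherent sheaf $\mathcal F$ on $U$ back to $\mathcal F$. We obtain surjections
\[
\G_0(A\rtimes W)\twoheadrightarrow\G_0^W(\widetilde U)\twoheadrightarrow\G_0(U).
\]
By Proposition~\ref{prop:polynomial} and Lemma~\ref{lem:graded}, the first group is generated by the modules $A\otimes_kM$ with $M$ simple.
\end{proof}

\begin{proof}[Proof of the second part of Theorem~\ref{thmA}]
Let $\Sigma\subset\G_0(R)$ be the subgroup generated by the modules in the statement. We show by descending induction on $|P|$ that $\Sigma$ contains the image of $\G_0(C_P)$.

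By Proposition~\ref{prop:generators} and (G1), the group $\G_0(C_P)$ is generated by the modules $(A_P\otimes_kM)^{W_G(P)}$ together with the image of $\G_0(C_P\setminus U)$. The latter group is generated by the structure sheaves of integral closed subschemes of $C_P\setminus U$. By Lemma~\ref{lem:brauer}, each of these subschemes lies in some $C_Q$ with $|Q|>|P|$. This completes the induction. For the trivial subgroup we have $C_P=\Spec R$, so $\Sigma=\G_0(R)$.
\end{proof}

\section{Multiplicative invariants}\label{sec:mult}

In this section the role of Lemma~\ref{lem:graded} is played by a finiteness theorem for virtually abelian groups, which we prove first.

\subsection{Virtually abelian groups}

\begin{proposition}\label{prop:virtab}
Let $\Lambda$ be a finite field or $\Z[1/N]$. Let $M$ be a finitely generated abelian group whose torsion subgroup has order $e$ invertible in $\Lambda$, and let a finite group $W$ act on $M$. Then $\G_n(\Lambda[M\rtimes W])$ is finitely generated for all $n$.
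\end{proposition}

\begin{proof}
Put $T=\Spec\Lambda[M]$, so that the groups in question are $\G_n^W(T)$. We show that they are finitely generated modules over a ring which acts through a finitely generated abelian group.

\emph{Step 1: presenting $T$ as a quotient.}
The lattice $M/M_{\mathrm{tors}}$ embeds equivariantly in the $W$-module $P$ coinduced from its underlying abelian group. The lattice $P$ has a basis $\{x_i\}_{i\in\Omega}$ permuted by $W$. Put $F=M/eM$. Since $M_{\mathrm{tors}}\cap eM=0$, the map $M\to P\oplus F$ is injective. Let $Q$ be its cokernel, and put
\[
D=\Spec\Lambda[Q],\qquad\mathcal G=D\rtimes W,\qquad X=\Spec\Lambda[P\oplus F].
\]
Then $X\to T$ is a $W$-equivariant $D$-torsor, so $\G_n^W(T)\cong\G_n^{\mathcal G}(X)$ by (G3).

Let $\cR$ be the representation ring of $\mathcal G$. It is the Grothendieck ring of $Q$-graded finitely generated projective $\Lambda$-modules with a compatible $W$-action. For $a\in Q$, let $V_a$ be the permutation module on the orbit $Wa$, with the basis element $b$ in degree $b$. Choose a finite subset $\Xi\subset Q$ which contains monoid generators of $Q^{W'}$ for every $W'\leq W$. Let $\cR_0\subset\cR$ be the subring generated by the exterior powers of the $V_a$, for $a\in\Xi$. This is a Noetherian commutative ring.

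\emph{Step 2: graded modules over finite groups.}
The finite group $F\rtimes W$ acts on the set $Q$, with $F$ acting by translations. For a subgroup $H\leq F\rtimes W$, let $\cA(H)$ be the category of $Q$-graded finitely generated $\Lambda$-modules with a compatible $H$-action. Decomposing by orbits gives
\begin{equation}\label{eq:orbits}
K_n(\cA(H))\cong\bigoplus_{q\in Q/H}\G_n(\Lambda H_q).
\end{equation}
Let $\overline H$ be the image of $H$ in $W$. The representation ring of $D\rtimes\overline H$ acts on \eqref{eq:orbits} by tensor product, and so $\cR$ acts too. We claim that \eqref{eq:orbits} is a finitely generated $\cR_0$-module, and we argue by induction on $|H|$.

The summands with $H_q\neq H$ lie in the images of the induction maps from proper subgroups. These maps are $\cR$-linear, so their images are finitely generated over $\cR_0$.

The remaining summands are indexed by the fixed set $Q^H$, which is either empty or a coset of $Q^{\overline H}$. For $a\in Q^{\overline H}$, let $t_a$ be the class of the module $\Lambda$ placed in degree $a$ with trivial $\overline H$-action. The operators $t_a$ permute the remaining summands transitively. By (G4), these summands therefore lie in a finitely generated module over
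\[
\cR_0\bigl[\,t_a : a\in\Xi\cap Q^{\overline H}\,\bigr].
\]
The line $t_a$ is a direct summand of the restriction of $V_a$ to $D\rtimes\overline H$. If $V_a$ has rank $r$, it follows that
\[
\sum_{j=0}^r(-1)^j\,[\wedge^jV_a]\,t_a^{\,r-j}=0.
\]
So each of these $t_a$ is integral over $\cR_0$, and the claim follows.

\emph{Step 3: finite generation over $\cR_0$.}
The scheme $X$ is open in
\[
\overline X=\Spec\Lambda[F][x_i:i\in\Omega].
\]
Stratify $\overline X$ by the subset $J\subset\Omega$ of coordinates which vanish, so that $X$ is the stratum with $J$ empty. For $W'\leq W_J$, the closed subscheme $\overline X_{\geq J}$ is a $(D\rtimes W')$-equivariant vector bundle over $\Spec\Lambda[F]$. By (G2),
\[
\G_n^{D\rtimes W'}(\overline X_{\geq J})\cong\G_n^{D\rtimes W'}(\Spec\Lambda[F])=K_n(\cA(F\rtimes W')).
\]
Step 2 and Lemma~\ref{lem:strata}(2) now show that $\G_n^{\mathcal G}(X)$ is a finitely generated $\cR_0$-module.

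\emph{Step 4: conclusion.}
The ring $\cR$ acts on $\G_n^{\mathcal G}(X)\cong\G_n^W(T)$ through the Grothendieck ring $K_0^W(T)$ of equivariant vector bundles on $T$. Since $e$ is invertible, $T$ is regular of finite dimension. In a resolution by finitely generated free $\Lambda[M\rtimes W]$-modules, the high syzygies are thus projective over $\Lambda[M]$. The resolution theorem gives
\[
K_0^W(T)\cong\G_0(\Lambda[M\rtimes W]),
\]
and this is a finitely generated abelian group by (G5). A finitely generated module over such a ring is a finitely generated abelian group.
\end{proof}

\subsection{The images of the fixed loci}
Let $L$ be a $G$-lattice and $X=\Spec\Lambda[L]$. The ring $\Lambda[L]^H$ has a basis consisting of the sums over the $H$-orbits in $L$. In particular, its formation commutes with any change of $\Lambda$.

\begin{lemma}\label{lem:multimage}
Let $\Lambda$ be a field or $\Z[1/|G|]$, and let $H\leq K\leq G$. Then $Z_{H,K}=\Spec\Lambda[M]$, where $M$ is a finitely generated abelian group whose torsion subgroup has order invertible in $\Lambda$. The group $N_G(H)\cap N_G(K)$ acts on $Z_{H,K}$ through automorphisms of $M$.
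\end{lemma}

\begin{proof}
We have $X^K=\Spec\Lambda[L_K]$, where $L_K$ is the group of coinvariants. Its torsion is annihilated by $|K|$. If $\Lambda$ is a field of characteristic $p>0$, let $\overline L$ be the quotient of $L_K$ by its $p$-primary torsion. Otherwise put $\overline L=L_K$. In all cases the torsion subgroup of $\overline L$ has invertible order, and $\Lambda[\overline L]$ is the coordinate ring of $(X^K)_{\mathrm{red}}$.

The sum over the $H$-orbit of $\ell\in L$ maps to $[H:H_\ell]\,\overline\ell\in\Lambda[\overline L]$. The coefficient is either zero or a unit. So the image of $\Lambda[L]^H$ is spanned by the subset
\[
M=\bigl\{\,\overline\ell : [H:H_\ell]\neq0\text{ in }\Lambda\,\bigr\}\subset\overline L.
\]
This subset is a submonoid, because the image is a subring. It is closed under inverses, because $H_{-\ell}=H_\ell$. It is visibly stable under $N_G(H)\cap N_G(K)$.
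\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}]
First let $\Lambda$ be a field or $\Z[1/|G|]$. By Lemma~\ref{lem:multimage}, every group appearing in Theorem~\ref{thm:criterion} has the form $\G_i(\Lambda[M\rtimes W])$. For $i=0$ it is finitely generated by (G5). If $\Lambda$ is a finite field or $\Z[1/|G|]$, it is finitely generated for all $i$ by Proposition~\ref{prop:virtab}. So $\G_n(\Lambda[L]^G)$ is finitely generated in the corresponding degrees.

For $\Lambda=\Z$, finite generation in all degrees now follows from the exact sequence
\[
\bigoplus_{p\,\mid\,|G|}\G_n(\F_p[L]^G)\to\G_n(\Z[L]^G)\to\G_n\bigl(\Z[1/|G|][L]^G\bigr).
\]
This proves (1).

For (2), recall that $\G_0(\Lambda[L])\cong\Z$ when $\Lambda$ is $\Z$ or a field. By Proposition~\ref{prop:invert}, the kernel of the rank homomorphism $\G_0(\Lambda[L]^G)\to\Z$ vanishes after inverting $|G|$. Since this kernel is finitely generated, it is finite of order dividing a power of $|G|$.
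\end{proof}

\end{document}
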